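# The John ellipsoid of the polar of an orbit, by moments of inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Blekherman proved that the maximum volume ellipsoid in the polar of an orbit of a compact group is an $L^2$-ball of radius $(\dim V)^{-1/2}$. We give a short proof that uses no representation theory, diagonalization, formula for the volume of an ellipsoid, or arithmetic–geometric mean (AM–GM) inequality. It consists of integrating one quadratic form over the competing ellipsoid.

## 1. The theorem and its known proofs

Let a compact group $G$, with Haar probability measure $dg$, act continuously and linearly on a real vector space $V$ of dimension $n\ge1$. Fix $v\in V$ and put
$$B=\operatorname{conv}(Gv),\qquad B^\circ=\{\ell\in V^*:\ \ell(gv)\le1\text{ for all }g\in G\}.$$

**Theorem** (Barvinok–Blekherman [3, Theorem 2.4]). *Suppose that the affine hull of $B$ is $V$. Then the maximum volume ellipsoid of $B^\circ$ is*
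$$E=\Bigl\{\ell\in V^*:\ \int_G\ell(gv)^2\,dg\le\frac1n\Bigr\}.$$

The statement presupposes the classical fact that every convex body contains a unique ellipsoid of maximum volume [5, 8]. As in [3], we use this fact to see that the ellipsoid is centred at the origin. Section 3 shows that even this can be avoided.

### Previous proofs

Blekherman [4, Theorem 3.1] treated the dual problem, the minimum volume ellipsoid of $B$, by decomposing $V$ into irreducible subspaces and using Lagrange multipliers. Barvinok and Blekherman [3] choose a suitable irreducible decomposition, compute second moments on each component, and change the scalar product. They then diagonalize a competing ellipsoid, apply AM–GM to its semiaxes, and dualize. Güler and Gürtuna [7], in a study based on John's optimality conditions, express the minimum volume ellipsoid of such a body as a Haar integral.

The shortest earlier route I know is to adapt Ball's proof of the sufficiency of John's conditions [1, Proposition 1]:

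1. Put the orbit in isotropic position, and take a trace to find its radius.
2. Use the spectral theorem to find the principal axes of a competing ellipsoid.
3. Average the containment inequalities and apply Cauchy–Schwarz to bound the sum of its semiaxes.
4. Express its volume through the product of the semiaxes and apply AM–GM.

I take this route as the benchmark. The sufficiency proofs in [7, §2] and [6] use, respectively, AM–GM for eigenvalues and Minkowski's determinant inequality.

### What is new

The contribution is the proof in Section 2. One identity, (3) below, gives the inclusion $E\subset B^\circ$ and reduces optimality to an evident fact: the integral of a function is largest over the set where the function is nonnegative. The competing ellipsoid is never diagonalized and its volume is never computed.

The ingredients are classical. Formula (1) is the moment of inertia of an ellipsoid, familiar from the theory of the Legendre ellipsoid [10]. The comparison (2) is the simplest case of the "bathtub principle" [9, §1.14]. Both are proved below. The inclusion $E\subset B^\circ$ alone also appears in [2]. To my knowledge, the theorem has not been proved in this way before.

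### Conventions

Ellipsoids are closed and full-dimensional, and *centred* means centred at $0$. We write $|F|$ for volume and $\operatorname{avg}_F f=|F|^{-1}\int_F f$. For an ellipsoid $F\subset V^*$ and $x\in V$, let
$$h_F(x)=\max_{\ell\in F}\ell(x).$$
Thus $F\subset B^\circ$ if and only if $h_F(gv)\le1$ for all $g$. The group acts on $V^*$ by $(g\ell)(x)=\ell(g^{-1}x)$.

A $G$-invariant linear functional is constant on the orbit, hence on its affine hull $V$, and so is zero. Applying this to $x\mapsto\int_G\ell(gx)\,dg$ gives
$$\int_G\ell(gv)\,dg=0\qquad\text{for all }\ell\in V^*.\tag{0}$$
In particular, every nonzero $\ell$ is positive somewhere on the orbit. Hence $0$ is interior to $B$, and $B^\circ$ is indeed a convex body.

## 2. The proof

Let $c$ be the average of $t_1^2+\dots+t_n^2$ over the unit ball of $\mathbb R^n$. We need to know only that $0<c<1$. By symmetry, the average of $t_1^2$ is $c/n$.

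**Observation A.** *For a centred ellipsoid $F\subset V^*$ and $x\in V$,*
$$\operatorname{avg}_{\ell\in F}\ \ell(x)^2=\frac cn\,h_F(x)^2.\tag{1}$$

Indeed, choose linear coordinates in which $F$ is the unit ball. After a rotation, the linear function $\ell\mapsto\ell(x)$ is $h_F(x)\,t_1$.

**Observation B.** *Let $q$ be a positive definite quadratic form on $V^*$, and let $E_q=\{q\le1\}$. Then $\operatorname{avg}_{E_q}q=c$, and every ellipsoid $F$ with $\operatorname{avg}_Fq\le c$ satisfies $|F|\le|E_q|$.*

The first claim is the definition of $c$, read in coordinates in which $E_q$ is the unit ball. For the second, $1-q$ is nonnegative on $E_q$ and negative elsewhere, so
$$(1-c)\,|F|\ \le\ \int_F(1-q)\ \le\ \int_{E_q}(1-q)\ =\ (1-c)\,|E_q|.\tag{2}$$

**Proof of the Theorem.** Let
$$q(\ell)=n\int_G\ell(gv)^2\,dg.$$
This form is $G$-invariant, it is positive definite because the orbit spans $V$, and $E=E_q$. Put $x=gv$ in (1) and integrate over $G$. For every centred ellipsoid $F$ we obtain
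$$\operatorname{avg}_F q=c\int_G h_F(gv)^2\,dg.\tag{3}$$

First take $F=E$. The left side of (3) is $c$, and $h_E(gv)$ does not depend on $g$ because $E$ is invariant. Hence $h_E(gv)=1$ for all $g$, and $E\subset B^\circ$.

Now take $F$ to be the maximum volume ellipsoid of $B^\circ$. By uniqueness it is $G$-invariant, so its centre is an invariant functional and is therefore $0$. Since $h_F(gv)\le1$, identity (3) gives $\operatorname{avg}_Fq\le c$. By Observation B, $|F|\le|E|$. Thus $E$ also has maximum volume in $B^\circ$, and $E=F$. ∎

This completes the proof of the theorem in full generality. The next two sections are supplements.

## 3. Dispensing with existence and uniqueness

No difficulty is hidden in the classical fact used to centre the ellipsoid. The same two observations handle arbitrary centres directly.

First note the equality case of Observation B. The two integrals in (2) differ by $\int_{F\triangle E_q}|1-q|$, which is positive unless $F=E_q$. So, under the hypothesis of Observation B, $|F|=|E_q|$ forces $F=E_q$.

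We also use polarity for centred ellipsoids. If $D$ is a Euclidean unit ball and $T$ is an invertible linear map, then the polar of $TD$ is $(T^{\mathsf T})^{-1}D$. Hence the volumes of a centred ellipsoid and its polar have product $|D|^2$.

Recall that $h_E(gv)=1$ and $E\subset B^\circ$ were proved without the classical fact.

**Proposition.** *If $F$ is a centred ellipsoid and $a+F\subset B^\circ$, then $|F|\le|E|$, with equality only if $F=E$ and $a=0$.*

*Proof.* Put $w(g)=1-a(gv)$. The containment gives $0<h_F(gv)\le w(g)$, and (0) gives $\int_G w\,dg=1$. Define
$$q_\pm(\ell)=n\int_G\ell(gv)^2\,w(g)^{\pm1}\,dg,\qquad E_\pm=\{q_\pm\le1\}.$$
Both forms are positive definite. By (1),
$$\operatorname{avg}_Fq_-=c\int_G\frac{h_F(gv)^2}{w(g)}\,dg\le c,\qquad \operatorname{avg}_Eq_+=c\int_Gw(g)\,dg=c.$$
Observation B gives $|F|\le|E_-|$ and $|E|\le|E_+|$.

Equip $V^*$ with the scalar product $\langle\ell,m\rangle=n\int_G\ell(gv)m(gv)\,dg$, whose unit ball is $E$. By Cauchy–Schwarz, $\langle\ell,m\rangle^2\le q_-(\ell)\,q_+(m)$. So $E_-$ lies in the polar $E_+^{*}$ of $E_+$ with respect to this scalar product. Therefore
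$$|F|\le|E_-|\le|E_+^{*}|=\frac{|E|^2}{|E_+|}\le|E|.$$

If $|F|=|E|$, then $F=E_-=E_+^{*}$ and $E_+=E$, so $F=E$. In that case $w(g)\ge h_E(gv)=1$. Since $w$ is continuous with mean $1$, it is identically $1$, and so $a=0$. ∎

## 4. The minimum volume ellipsoid

In [3] the Theorem is deduced from a description of the minimum volume ellipsoid of $B$. That description also follows from (3).

**Corollary** ([3, Theorem 2.2]). *Under the hypothesis of the Theorem, the unique minimum volume ellipsoid containing $B$ is the polar $E^\circ\subset V$ of $E$. Given a $G$-invariant scalar product on $V$, there is an orthogonal decomposition $V=\bigoplus_iV_i$ into irreducible subspaces such that*
$$\int_G\langle x,gv\rangle^2\,dg=\sum_i\frac{\|x_i\|^2\|v_i\|^2}{\dim V_i}\quad\text{for all }x\in V,$$
$$E^\circ=\Bigl\{x:\ \sum_i\frac{\dim V_i}{n}\cdot\frac{\|x_i\|^2}{\|v_i\|^2}\le1\Bigr\}.$$
*Here $x_i$ and $v_i$ are the orthogonal projections of $x$ and $v$ onto $V_i$.*

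*Proof.* Since $E\subset B^\circ$, we have $B\subset E^\circ$. Suppose that $B\subset z+L$, where $L=\{p\le1\}$ for a positive definite quadratic form $p$ on $V$. By (0),
$$1\ge\int_Gp(gv-z)\,dg=\int_Gp(gv)\,dg+p(z).$$
Since $p=h_{L^\circ}^2$, identity (3) gives $\operatorname{avg}_{L^\circ}q\le c$. Hence $|L^\circ|\le|E|$, that is, $|L|\ge|E^\circ|$. Equality forces $L=E^\circ$. In that case $p(gv)=1$ for all $g$, so $p(z)=0$ and $z=0$.

It remains to write the answer in coordinates, which we do as in [3]. Identify $V^*$ with $V$ by the given scalar product. The eigenspaces of the invariant form $q/n$ are invariant. Split them into mutually orthogonal irreducible subspaces $V_i$, so that
$$\int_G\langle x,gv\rangle^2\,dg=\sum_i\lambda_i\|x_i\|^2,\qquad\lambda_i>0.$$
Summing over an orthonormal basis of $V_i$ gives
$$\lambda_i\dim V_i=\int_G\|gv_i\|^2\,dg=\|v_i\|^2,$$
which proves the first formula. The polar of $E=\{x:\sum_i n\lambda_i\|x_i\|^2\le1\}$ is $\{x:\sum_i\|x_i\|^2/(n\lambda_i)\le1\}$, which proves the second. ∎

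Eigenspaces and irreducible subspaces enter only in the last paragraph, because the two formulas refer to them. They play no part in proving extremality.

## 5. Comparison

| Ingredient | Proof in [3] | Adapting Ball [1] | Section 2 |
|---|---|---|---|
| Decomposition into irreducibles | yes | no | no |
| Detour through the dual problem | yes | no | no |
| Spectral theorem | twice | once | no |
| Volume as a product of semiaxes | yes | yes | no |
| AM–GM in $n$ variables | yes | yes | no |
| Classical uniqueness, to locate the centre | yes | no | yes (removed in §3) |

Granting Ball's argument the classical uniqueness fact saves its Cauchy–Schwarz step and its equality analysis. It still needs principal axes, the volume formula and AM–GM. Section 2 replaces all three by Observations A and B.

If one also wishes to reprove existence and uniqueness, Sections 2 and 3 together are no shorter than Ball's argument, though they still avoid the spectral theorem and AM–GM. For the theorem as stated in [3], Section 2 is the whole proof.
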